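# Pseudopotential of birhythmic van der Pol type systems beyond stochastic averaging: a sharp threshold in the noise correlation time

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the activation energies of a birhythmic van der Pol oscillator with weak nonlinearity $\mu$, driven by noise of correlation time $\tau$. Stochastic averaging predicts that both grow as $1+\tau^2$. We prove that this law is asymptotically exact if and only if $\mu\tau$ stays below a finite positive threshold. Above the threshold the noise finds a cheaper route, in which it slowly displaces the centre of the oscillation. We derive the pseudopotential that covers both regimes. Near a saddle-node of cycles, the critical correlation time multiplied by the relaxation rate of the cycle tends to $(1+\sqrt{33})/8$. For large $\mu\tau$ the outer barrier grows only linearly in $\tau$, and the two cycles can exchange their order of stability.

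## I. Introduction

Weak noise gives every attractor a finite lifetime. For a wide class of systems the mean lifetime has the Arrhenius form

$$T\asymp e^{V/D},\tag{1}$$

where $D$ is the noise intensity. When the dynamics has no potential, $V$ is the least action of a noise history that produces the escape. It is called the pseudopotential, or quasipotential, barrier [1,2]. Comparing these barriers ranks coexisting attractors by their stability.

Birhythmic systems, which have two stable periodic orbits, are a natural setting for this idea. The usual prototype is Kaiser's modification of the van der Pol oscillator, whose white-noise barriers were studied in Refs. [3,4]. Mbakob Yonkeu, Yamapi, Filatrella and Tchawoua extended the analysis to exponentially correlated noise [5,6]. Stochastic averaging led them to a one-variable equation for the amplitude, which gives

$$V_k^{\rm av}=2\mu(1+\tau^2)\,\Delta U_k .\tag{2}$$

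Here $\Delta U_1$ and $\Delta U_3$ are the depths of the inner and outer wells of the averaged potential. The derivation is formal, and it is supported by simulations with $\mu\tau\le0.063$. The same reduction has been used for the Duffing–van der Pol oscillator [7]. Later work has treated most probable trajectories of the birhythmic oscillator [8] and switching between cycles in other systems [9,10]. To our knowledge, neither the range of validity of Eq. (2) nor the law that replaces it has been established.

Equation (2) retains only the component of the noise that resonates with the oscillator. Yet a long-correlated noise has most of its power near zero frequency. A slow force shifts the centre of the oscillation and so changes the averaged damping. A resonant escape costs an action of order $\mu\tau^2$, while building up a slow force of order one costs an action of order $\tau$. The two mechanisms therefore compete when $\kappa=\mu\tau$ is of order one.

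We prove the Arrhenius law for the full system and show that, as $\mu\to0$,

$$V_k=\mu(1+\tau^2)\,[\,J_k(\mu\tau)+o(1)\,]\tag{3}$$

uniformly for bounded $\mu\tau$. The function $J_k$ solves a variational problem in two variables. It equals $2\Delta U_k$ up to a threshold $\kappa_k\in(0,\infty)$ and decreases strictly afterwards. We bound the threshold explicitly and find its exact asymptotic value near the bifurcation lines. We also show that the ratio $V_1/V_3$, which is constant according to Eq. (2), can cross one or become arbitrarily large.

Several of the ideas we use come from earlier work. The action for correlated noise, and the linear growth in $\tau$ of the barrier of an overdamped particle, are due to Bray and McKane [11]. Bifurcations of the optimal path are known for narrow-band noise [12,13]. Maier and Stein discovered the symmetry breaking of an escape path through a transverse instability [14], and our reduced problem is of their type. The lower bound in Eq. (3) uses the perturbed test functions of Evans [15].

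Section II presents the model and its barriers. Section III derives Eq. (3) and analyses the influence of the correlation time. Section IV concludes. The Arrhenius law is proved in the Appendix.

## II. Model equations of the noisy birhythmic oscillator

### A. The oscillator and the correlated noise

We study the model of Ref. [5],

$$\ddot x-\mu f(x)\dot x+x=\zeta,\qquad \tau\,d\zeta=-\zeta\,dt+\sqrt{2D}\,dW_t,\tag{4}$$

where $f(x)=1-x^2+\alpha x^4-\beta x^6$, the parameters are positive, and $W_t$ is a Wiener process. The stationary correlation of $\zeta$ is $(D/\tau)e^{-|t|/\tau}$.

### B. Birhythmic properties

An oscillation of amplitude $A$ about a centre $y$ has the averaged amplitude drift

$$b(A,y)=\frac A2\,g(A,y),\qquad g(A,y)=\frac1\pi\int_0^{2\pi}f(y+A\cos\theta)\sin^2\theta\,d\theta .\tag{5}$$

Explicitly, $g=g_0+g_1y^2+g_2y^4-\beta y^6$, with

$$g_0=1-\frac{A^2}4+\frac{\alpha A^4}8-\frac{5\beta A^6}{64},\qquad g_1=-1+\frac{3\alpha A^2}2-\frac{15\beta A^4}8,\qquad g_2=\alpha-\frac{15\beta A^2}4 .\tag{6}$$

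Define the averaged potential by $U'(A)=-b(A,0)$. Then $\mu U$ is the potential of Ref. [5] at $D=0$. We write $b=-U'+b_1y^2+O(y^4)$ with $b_1=Ag_1/2$. Equation (6) gives the identity

$$b_1=-\tfrac12\left[U'''+(U'/A)'\right],\tag{7}$$

which will force the threshold to be finite.

Throughout, $(\alpha,\beta)$ lies in the birhythmic region, where $g_0$ has three simple positive zeros $A_1<A_2<A_3$. For $k=1,3$ we put $\bar k=4-k$ and $\Delta U_k=U(A_2)-U(A_k)$.

For small $\mu$ the noiseless oscillator has a repelling equilibrium $\Gamma_0$ and three hyperbolic cycles $\Gamma_l$, within $O(\mu)$ of the circles of radius $A_l$. The cycles $\Gamma_1,\Gamma_3$ attract and $\Gamma_2$ repels. Every orbit tends to one of these four sets. Indeed, by Eq. (A1) below, all orbits eventually remain in a disc independent of $\mu$, where the return map is $A\mapsto A-2\pi\mu U'(A)+O(\mu^2A)$ in the $C^1$ sense. We regard the $\Gamma_l$ as subsets of the plane $\zeta=0$ in the space of $(x,\dot x,\zeta)$.

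### C. Escape times and pseudopotential

A solution of the first of Eqs. (4), with $\zeta$ absolutely continuous, has the action

$$S=\frac14\int w^2\,dt,\qquad w=\tau\dot\zeta+\zeta .\tag{8}$$

Let $V_k(\mu,\tau)$ be the infimum of $S$ over paths of any finite duration from $\Gamma_k$ to $\Gamma_{\bar k}$. Let $N$ be a bounded open neighbourhood of $\Gamma_{\bar k}$ whose closure lies in the basin of $\Gamma_{\bar k}$. Let $T_k$ be the first entrance time into $N$ of the process (4) started on $\Gamma_k$.

**Proposition.** *For all sufficiently small $\mu$ and every $\tau>0$,*

$$\lim_{D\to0}D\ln\langle T_k\rangle=V_k(\mu,\tau).$$

Thus $V_k$ is the slope of an Arrhenius plot. From here on the limit $D\to0$ has been taken, and we study $V_k$.

## III. Effective pseudopotential at finite $\mu\tau$

### A. Analytical derivation of the pseudopotential

We first separate the oscillation from the slow part of the force. Put

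$$\rho=\sqrt{1+\tau^2},\qquad y=\frac{\tau\zeta}\rho,\qquad \xi=x-\frac{\tau y}\rho,\qquad \eta=\dot x+\frac y\rho,\qquad z=\xi+i\eta .$$

Set $s=\mu t$, $w=\mu\rho v$ and $e^{i\chi}=(i-\tau)/\rho$. A prime on a path denotes $d/ds$. Equations (4) and (8) become, with no approximation,

$$z'=-\frac i\mu z+if(x)\dot x+e^{i\chi}v,\qquad y'=-\frac y\kappa+v,\tag{9}$$

$$S=\mu(1+\tau^2)\,\hat S,\qquad \hat S=\frac14\int v^2\,ds .$$

The same control $v$ acts on $z$ through its resonant part and on $y$ through its slow part. Since $(y^2/2)'\le\kappa v^2/4$, every path that starts from $y=0$ obeys

$$y^2\le2\kappa\hat S .\tag{10}$$

The reduced problem treats the two parts of $v$ as independent controls:

$$J_k(\kappa)=\inf\int\left[\tfrac12\big(A'-b(A,y)\big)^2+\tfrac14\big(y'+y/\kappa\big)^2\right]ds .\tag{11}$$

The infimum is over absolutely continuous paths of any finite duration from $(A_k,0)$ to $(A_{\bar k},0)$. We allow $A<0$, since replacing $A$ by $|A|$ does not change the action.

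For $y\equiv0$ one has $\frac12(A'+U')^2\ge2U'A'$. The infimum is then $2\Delta U_k$, approached by climbing along $A'=U'$ and descending along $A'=-U'$. This recovers Eq. (2), and we set $J_k(0)=2\Delta U_k$.

**Theorem 1.** *For every $K>0$,*

$$\lim_{\mu\to0}\ \sup_{0<\tau\le K/\mu}\left|\frac{V_k(\mu,\tau)}{\mu(1+\tau^2)}-J_k(\mu\tau)\right|=0 .$$

*Proof.* The function $J_k$ is continuous on $[0,\infty)$, as shown independently in Sect. III B. It therefore suffices to take a sequence with $\mu\to0$ and $\kappa\to\kappa_*\in[0,K]$, and to prove that $\inf\hat S\to J_k(\kappa_*)$. If $\kappa_*>0$, then $\tau\to\infty$. In that case $e^{i\chi}\to-1$, $x-\xi-y\to0$ and $\dot x-\eta\to0$, uniformly on compact sets.

*Upper bound.* Choose a smooth path $(\hat A,\hat y)$ whose action (11) is below $J_k(\kappa_*)+\varepsilon$, with $\hat y\equiv0$ if $\kappa_*=0$. Put $m=\hat A'-b(\hat A,\hat y)$. Start at the point of $\Gamma_k$ where $z$ is real and positive, and apply

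$$v=\hat y'+\hat y/\kappa+2m(s)\cos(s/\mu+\chi).$$

Then $\hat S$ converges to the action (11) of the chosen path. An integration by parts gives $y-\hat y=O(\mu)$, uniformly in $\kappa$.

For $Z=e^{is/\mu}z$, the average of Eq. (9) over the fast phase is

$$Z'=\tfrac12Z\,g(|Z|,\hat y)+m .$$

There is no phase drift, because $f(y+A\cos\theta)\sin\theta\cos\theta$ is odd in $\theta$. The averaged equation has the solution $Z=\hat A$. By first-order averaging on a finite interval [16], the end point of the true path approaches the circle $|z|=A_{\bar k}$, $y=0$.

We continue with $v=0$. Then $|y|$ does not increase, and over a unit interval of $s$ the modulus $|z|$ follows $A'=-U'(A)$ with error $O(|y|+\mu)$. The time-one map therefore keeps $|z|$ in a fixed small interval around $A_{\bar k}$. The limit set of the orbit lies in $y=0$, so it contains the attractor $\Gamma_{\bar k}$, and the orbit converges to it. The final connection to $\Gamma_{\bar k}$ has arbitrarily small action (see the Appendix). Hence $\limsup\inf\hat S\le J_k(\kappa_*)$.

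*Lower bound for $\kappa_*>0$.* Escape paths can be arbitrarily long, so finite-time averaging is not enough. We construct instead a function whose increments are controlled by the action. The Hamiltonian of Eq. (11) is

$$H(A,y,p)=p_Ab+\tfrac12p_A^2-p_y\,y/\kappa_*+p_y^2 .\tag{12}$$

Let $\Phi(A,y)$ be the least reduced action from $(\pm A_k,0)$ to $(A,y)$. It is even in $A$. Comparison with short straight segments shows that it is locally Lipschitz and that $H(\nabla\Phi)\le0$ almost everywhere.

Moreover, $\Phi\to\infty$ at infinity. Indeed, the bound (10) holds also for reduced paths, and $b\le-1$ for bounded $y$ and large $A$. Fix a disc $\mathcal B$, centred at the origin and containing all the equilibria in its interior, such that $\Phi\ge J_k(\kappa_*)$ on $\partial\mathcal B$.

On $\mathcal B$ we have $|U'(b+U')|\le Cy^2$. Hence, for small $c_1>0$, the function $\Lambda=c_1U+y^2/(4\kappa_*)$ satisfies

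$$H(\nabla\Lambda)\le-c\,(U'^2+y^2),\qquad c>0 .$$

Let $\Phi_\nu$ be a mollification of $\Phi$ at scale $\nu$, even in $A$. Convexity of $H$ in $p$ gives $H(\nabla\Phi_\nu)\le C\nu$.

Let $\mathcal N$ be the $\varepsilon$-neighbourhood of the equilibria $(0,0)$ and $(\pm A_l,0)$. For small enough $\nu\le\varepsilon$, convexity shows that

$$\Psi=(1-\varepsilon)\Phi_\nu+\varepsilon\Lambda$$

satisfies $H(\nabla\Psi)\le-c'<0$ on $\mathcal B\setminus\mathcal N$. Also, $\Psi-\Phi=O(\varepsilon)$, and the Lipschitz constant of $\Psi$ is bounded independently of $\varepsilon$.

Now regard $\Psi(|z|,y)$ as a smooth function of $(\xi,\eta,y)$, and write $z=Ae^{i\theta}$. The function

$$\mathcal H=\Psi_\eta\,\eta f(\xi+y)-\Psi_y\,y/\kappa_*+(\Psi_y-\Psi_\xi)^2$$

has $\theta$-average $H(\nabla\Psi)$, by Eq. (5). The smooth function

$$\Psi_1(z,y)=\frac1{2\pi}\int_0^{2\pi}\vartheta\,\big[\mathcal H-H(\nabla\Psi)\big](e^{i\vartheta}z,y)\,d\vartheta$$

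therefore solves $\partial_\theta\Psi_1=\mathcal H-H(\nabla\Psi)$.

Put $\Theta=\Psi+\mu\Psi_1$. Along any solution of Eq. (9), the inequality $pv\le p^2+v^2/4$ gives

$$\Theta'-\tfrac14v^2\le-\partial_\theta\Psi_1+\mathcal H+o(1)=H(\nabla\Psi)+o(1).\tag{13}$$

The error is uniform on $\mathcal B$ and does not depend on $v$. Thus, far enough along the sequence, $\Theta'\le v^2/4$ on $\mathcal B\setminus\mathcal N$.

The values of $\Theta$ on $\mathcal N$ lie in a union $E$ of four intervals of total length $O(\varepsilon)$. Let $\omega$ be a primitive of the indicator function of $\mathbb R\setminus E$. Then $[\omega(\Theta)]'\le v^2/4$ almost everywhere while the path is in $\mathcal B$.

Follow a path from $\Gamma_k$ until it reaches $\Gamma_{\bar k}$ or $\partial\mathcal B$. In either case $\omega(\Theta)$ increases by at least $J_k(\kappa_*)-O(\varepsilon)$. Hence $\hat S\ge J_k(\kappa_*)-O(\varepsilon)$, whatever the duration of the path.

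*Lower bound for $\kappa_*=0$.* By Eq. (10), $y\to0$ uniformly on paths of bounded action. Pass to a subsequence along which $\chi$ converges. Take $\Psi=\gamma U(|z|)$, with $0<\gamma<2$, on a closed annulus strictly between the radii $A_k$ and $A_2$. Use

$$\mathcal H=\Psi_\eta\,\eta f(\xi)+(\Psi_\xi\cos\chi+\Psi_\eta\sin\chi)^2 .$$

Its average is $-\gamma(1-\gamma/2)U'^2<0$. The corrector $\Psi_1$ is now independent of $y$, and the computation (13) gives $\Theta'\le v^2/4$ on the annulus. Every escape path crosses the annulus. Letting it fill the gap between the two radii, and then letting $\gamma\to2$, gives $\liminf\inf\hat S\ge2\Delta U_k$. ∎

### B. Influence of the correlation time

Let $I_k$ be the closed interval between $A_k$ and $A_2$. On it write $U'=\sigma h$ with $h\ge0$, so that $\sigma=+1$ for $k=1$ and $\sigma=-1$ for $k=3$.

**Theorem 2.** *There is a threshold $\kappa_k\in(0,\infty)$ such that $J_k=2\Delta U_k$ on $[0,\kappa_k]$ and $J_k$ is continuous and strictly decreasing on $[\kappa_k,\infty)$. One has $\kappa\le\kappa_k$ whenever*

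$$8\kappa^2\,U'(A)\,[\,b(A,y)-b(A,0)\,]\le y^2\quad\text{for all }A\in I_k,\ \ y^2\le4\kappa\Delta U_k .\tag{14}$$

*In the other direction, for every $r\ge1$,*

$$\frac1{\kappa_k^2}\ \ge\ \frac{r(8-r)\displaystyle\int_{I_k}h^{2r-1}h'^2\,dA+\frac{8r}{2r+1}\displaystyle\int_{I_k}\frac{h^{2r+1}}{A^2}\,dA}{\displaystyle\int_{I_k}h^{2r-1}\,dA}.\tag{15}$$

*Proof.* Since $y$ vanishes at both ends of a path, the integrand in Eq. (11) can be replaced by

$$L=\tfrac12(A'-b)^2+\tfrac14\left(y'^2+y^2/\kappa^2\right).\tag{16}$$

Thus $J_k$ is an infimum of nondecreasing affine functions of $\kappa^{-2}$. It is therefore concave, continuous and nondecreasing in $\kappa^{-2}$, and it is at most $2\Delta U_k$. Such a function increases strictly until it becomes constant. It remains to prove Eqs. (14) and (15). The first holds for all small $\kappa$, and the right side of the second is positive at $r=1$.

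*Validity below the threshold.* From $L\ge|yy'|/(2\kappa)$ we obtain

$$\int L\,ds\ge\frac{\max y^2}{2\kappa}.\tag{17}$$

A path of action below $2\Delta U_k$ therefore has $y^2\le4\kappa\Delta U_k$.

Let $\varphi$ be smooth on $I_k$, and let $\bar A$ be the point of $I_k$ nearest to $A$. Put $G=2U(\bar A)+\varphi(\bar A)y^2$. Suppose that

$$G_A\left(b+\tfrac12G_A\right)+4\varphi^2y^2\le\frac{y^2}{4\kappa^2},\qquad 4\varphi^2\le\frac1{4\kappa^2},\tag{18}$$

for $A\in I_k$ and $y^2\le4\kappa\Delta U_k$. We use the elementary inequalities

$$G_AA'\le\tfrac12(A'-b)^2+G_A\left(b+\tfrac12G_A\right),\qquad G_yy'\le\tfrac14y'^2+4\varphi^2y^2 .$$

They give $dG/ds\le L$ almost everywhere. When $A$ is outside the interior of $I_k$, the derivative of $\bar A$ vanishes almost everywhere and only the second condition in Eq. (18) is needed.

The total increment of $G$ is $2\Delta U_k$, so no path has a smaller action. For $\varphi=0$, condition (18) is exactly Eq. (14).

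*Failure above the threshold.* Let $A(s)$ solve $A'=U'(A)$, running from $A_k$ to $A_2$. Add the displacement $y=\varepsilon\psi$, where $\psi=h(A(s))^r$, and complete the path by the free descent from $A_2$ to $A_{\bar k}$. Both parts converge exponentially at their ends, so their action is a limit of actions of finite paths. It equals

$$2\Delta U_k+\frac{\varepsilon^2}4\int\left[\psi'^2+\frac{\psi^2}{\kappa^2}-8U'b_1\psi^2\right]ds+O(\varepsilon^4).\tag{19}$$

Changing the variable of integration to $A$ gives

$$\int\psi^2ds=\int_{I_k}h^{2r-1}dA,\qquad\int\psi'^2ds=r^2\int_{I_k}h^{2r-1}h'^2dA .$$

The function $h$ vanishes at both ends of $I_k$. Equation (7) and integration by parts therefore give

$$8\int U'b_1\psi^2ds=-4\int_{I_k}h^{2r}\left[h''+(h/A)'\right]dA=8r\int_{I_k}h^{2r-1}h'^2dA+\frac{8r}{2r+1}\int_{I_k}\frac{h^{2r+1}}{A^2}dA .$$

The coefficient of $\varepsilon^2$ in Eq. (19) is thus negative whenever $\kappa^{-2}$ is less than the right side of Eq. (15). For such $\kappa$ we have $J_k<2\Delta U_k$. ∎

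Above the threshold an optimal escape must displace the centre of the oscillation. The two signs of $y$ give the same action, so the symmetry $x\to-x$ is broken.

The theorem also settles the validity of Eq. (2) when $\mu\tau$ is unbounded.

**Corollary.** *Along any sequence of pairs $(\mu,\tau)$ with $\mu\to0$,*

$$V_k/V_k^{\rm av}\to1\quad\Longleftrightarrow\quad\limsup\mu\tau\le\kappa_k .$$

*Proof.* The implication from right to left follows from Theorems 1 and 2.

For the converse, note that $S=\frac14\int(\zeta^2+\tau^2\dot\zeta^2)\,dt$ on paths between the cycles. The set of admissible pairs $(x,\zeta)$ does not depend on $\tau$, so $V_k/\tau^2$ is nonincreasing in $\tau$. If $\mu\tau\ge K>\kappa_k$ along a subsequence, comparison with $\tau=K/\mu$ gives

$$\limsup V_k/V_k^{\rm av}\le J_k(K)/(2\Delta U_k)<1$$

along that subsequence. ∎

### C. The threshold near the bifurcation lines

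The birhythmic region is bounded by two saddle-node lines, on which $A_2$ merges with $A_1$ or with $A_3$. Near these lines the threshold can be found exactly. Put $\lambda_k=U''(A_k)$, so that $\mu\lambda_k$ is the relaxation rate of $\Gamma_k$ to leading order.

**Theorem 3.** *Let $(\alpha,\beta)$ approach a point, other than the cusp, at which $A_k$ and $A_2$ merge. Then*

$$\kappa_k\lambda_k=\frac{1+\sqrt{33}}8+O(|A_2-A_k|).$$

*Proof.* Let $2\delta=|A_2-A_k|$. Parametrize $I_k$ by $A=\frac12(A_k+A_2)+\sigma\delta a$, with $-1\le a\le1$. Let $c=|U'''|/2$ at the midpoint. It stays bounded away from zero, because the limit point is not the cusp. Taylor expansion gives

$$h=c\delta^2(1-a^2)\,[1+O(\delta)],\qquad h'=-2\sigma c\delta\,[a+O(\delta)],\qquad\lambda_k=2c\delta\,[1+O(\delta)],$$

and $\Delta U_k=O(\delta^3)$. By Eq. (7), $\sigma b_1=c+O(\delta)$. The coupling to the displacement is thus fixed by the curvature of the fold, which is why no parameter survives in the limit.

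Take $r=(\sqrt{33}-1)/4$, the positive root of $2r^2+r=4$. The mean of $a^2$ with weight $(1-a^2)^{2r-1}$ is $1/(4r+1)$, and $8-r=r(4r+1)$. Hence Eq. (15) gives

$$\kappa_k^{-2}\ge\frac{r(8-r)}{4r+1}\,\lambda_k^2\,[1-O(\delta)]=r^2\lambda_k^2\,[1-O(\delta)].$$

For the matching bound, let $\kappa\le1/(r\lambda_k)$. Condition (18) then involves only $y=O(\delta)$. In that range $\sigma b=-h+\tilde c\,y^2$ with $\tilde c=c+O(\delta)$.

Choose $\varphi=-\frac12rc\delta a$, so that $\sigma G_A=2h-\frac12rcy^2$. Since $r<4$ and $2-r/2=r^2$,

$$G_A\left(b+\tfrac12G_A\right)=\left(2h-\tfrac12rcy^2\right)\left(\tilde c-\tfrac14rc\right)y^2\le c^2\delta^2\left[r^2(1-a^2)+O(\delta)\right]y^2 .$$

Adding $4\varphi^2y^2=r^2c^2\delta^2a^2y^2$ cancels the dependence on $a$. The left side of the first inequality in Eq. (18) is therefore at most $\frac14r^2\lambda_k^2[1+O(\delta)]\,y^2$. Both conditions in Eq. (18) hold for $\kappa\le[1-O(\delta)]/(r\lambda_k)$.

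The two bounds agree, and $1/r=(1+\sqrt{33})/8$. ∎

Near either line, then, Eq. (2) stops being valid when the correlation time reaches about $0.843$ relaxation times of the cycle concerned.

### D. Long correlation times

By Theorem 1, $V_k\simeq\tau\,\kappa J_k(\kappa)$ at fixed $\kappa>0$ and small $\mu$. A decay $J_k\sim1/\kappa$ therefore corresponds to a barrier linear in $\tau$. A positive limit of $J_k$ corresponds to a quadratic one.

**Theorem 4.**

*(i) Throughout the birhythmic region, there are constants $c,C>0$ such that $c/\kappa\le J_3(\kappa)\le C/\kappa$ for $\kappa\ge1$.*

*(ii) For $(\alpha,\beta)=(0.114,0.003)$, the set $S_1$ of Ref. [5], one has $\inf_\kappa J_1>0$. Hence $J_1/J_3\to\infty$ as $\kappa\to\infty$.*

*(iii) For $(\alpha,\beta)=(0.144,0.005)$, one has $J_1>J_3$ for small $\kappa$ and $J_1<J_3$ for large $\kappa$.*

*Proof.* Suppose that $A_1<A_b<A_3$, and that $b(A_b,y)$ is nonzero and points towards $A_k$ for all $|y|\le R$. An escape path either reaches $|y|=R$, or crosses a fixed strip around $A_b$ against the drift. In the first case Eq. (17) applies. In the second we use $\frac12(A'-b)^2\ge2|bA'|$, valid when $A'$ and $b$ have opposite signs. Hence

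$$J_k(\kappa)\ge\min\{c_0,\ R^2/(2\kappa)\},\tag{20}$$

with $c_0>0$ independent of $\kappa$.

(i) The lower bound is Eq. (20), with $A_b\in(A_2,A_3)$ and $R$ small.

For the upper bound, note that $f(x)\le C-\beta x^6/2$. Jensen's inequality in Eq. (5) gives $g(A,y)\le C-\beta y^6/2$. Fix $R$ such that $g(A,R)\le-2$ for all $A$, and use the following path.

1. Raise $y$ linearly to $R$ in time $\kappa$, while $A$ follows its drift. The amplitude stays bounded independently of $\kappa$.
2. Hold $y=R$ for a time $\ln\kappa$, after which $A=O(1/\kappa)$.
3. Bring $A$ linearly to zero in unit time.
4. Lower $y$ linearly to zero in time $\kappa$, with $A=0$.

By Eq. (16), each stage costs $O(1/\kappa)$. The origin is unstable, so $(A_1,0)$ can then be reached with arbitrarily small action.

(ii) At $A^2=24$, which lies between $A_1^2$ and $A_2^2$, Eq. (6) gives

$$g_0=-0.032,\qquad g_1=-0.136,\qquad g_2=-0.156 .$$

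In a strip around this amplitude, $g$ is therefore negative and bounded away from zero for all $y$. Equation (20) holds with $R=\infty$.

(iii) Write $u=A^2$, $u_l=A_l^2$ and $u_b=A_b^2=15.75$. Equation (6) gives

$$2560\,g(A,0)=p(u)=-u^3+46.08u^2-640u+2560,$$

$$2560\,g\big(A,1/\sqrt2\big)=q(u)=-(u-11.36)^3+11.6288\,(u-11.36)+36.659712 .$$

The exact values

$$p(15.36)=-22.642688,\qquad p(u_b)=3.735625,\qquad q(u_b)=3.105625$$

show first that the system is birhythmic, with $u_1<15.36<u_2<u_b<u_3$.

The mean of the three roots of $p$ is $15.36$. Hence $\bar u=(u_1+u_3)/2$ lies in $(u_1,u_2)$, where $p<0$. Simpson's rule is exact for cubics and gives

$$\Delta U_1-\Delta U_3=-\frac14\int_{u_1}^{u_3}\frac{p(u)}{2560}\,du=-\frac{u_3-u_1}6\,\frac{p(\bar u)}{2560}>0 .$$

By Theorem 2, $J_1>J_3$ for small $\kappa$.

At $A=A_b$ we have $g_2<0$, so $g$ is a concave function of $y^2$. It is positive at $y^2=0$ and at $y^2=1/2$. It is therefore positive for $|y|\le R$, for some $R$ with $R^2>1/2$. Equation (20) gives

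$$\liminf_{\kappa\to\infty}\kappa J_3>\tfrac14 .$$

The cubic $q$ has only one real root, because $4(11.6288)^3<27(36.659712)^2$. Since $q(u_b)>0$, it is positive on $[0,u_b]$.

Let $A$ follow its drift from $A_1$, while $y$ rises as $\sinh(s/\kappa)/(\sqrt2\sinh M)$ for $0\le s\le M\kappa$. Then hold $y=1/\sqrt2$, and finally reverse the ramp.

Since $g(0,y)=f(y)>0$ for $y^2\le1/2$, the amplitude stays above a positive constant independent of $\kappa$. Positivity of $q$ then carries it past $A_b$ within a holding time independent of $\kappa$. It cannot return, because $b(A_b,y)>0$ along the whole path. Once $y=0$, it relaxes to $A_3$.

The total action is $\coth M/(4\kappa)+O(\kappa^{-2})$. Letting $M\to\infty$ gives

$$\limsup_{\kappa\to\infty}\kappa J_1\le\tfrac14 .$$

Hence $J_1<J_3$ for large $\kappa$. ∎

The parameters in (iii) are close to the set $S_5=(0.145,0.005)$ of Ref. [5]. For small $\mu$, Theorem 1 and the Proposition show that the inner cycle lives exponentially longer than the outer one at small $\mu\tau$. The opposite holds at any sufficiently large fixed $\mu\tau$.

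Reference [6] reports changes with $\tau$ in the ordering of residence times at fixed $D$. Within the averaged model used there, these cannot come from the Arrhenius exponents, whose ratio does not depend on $\tau$. The reversal found here is one of the exponents themselves, and it survives as $D\to0$.

## IV. Conclusions

The birhythmic oscillator with correlated noise obeys an Arrhenius law. For weak nonlinearity its barriers are given by Eqs. (3) and (11), which involve the centre of the oscillation as well as its amplitude.

The one-variable formula of stochastic averaging is correct precisely up to $\mu\tau=\kappa_k$. Beyond that value it overestimates the lifetime by an exponentially large factor. It then also misses the linear growth of the outer barrier and can select the wrong attractor as the more stable one. The threshold is bounded by Eqs. (14) and (15) throughout the birhythmic region, and it is asymptotically $(1+\sqrt{33})/(8\lambda_k)$ near the bifurcation lines.

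These results concern exponents, with $D\to0$ taken before $\mu\to0$. We have not obtained prefactors or a rate of convergence in $\mu$. Both frequencies tend to one in our limit, so the question raised in Ref. [5] about cycles with markedly different frequencies is not answered here. It also remains open whether, far from the bifurcation lines, the displacement at threshold always appears continuously.

## Appendix: The Arrhenius law

We adapt the argument of Freidlin and Wentzell [1] to degenerate noise and an unbounded phase space.

**Confinement.** Put

$$P(x)=-\int_0^xf,\qquad Y=\dot x+\mu P,\qquad\phi(x)=\int_0^x(1+t^2)^{-3}dt .$$

Then $\dot x=Y-\mu P$ and $\dot Y=-x+\zeta$. The function $\mathcal E=\frac12(x^2+Y^2)-\mu\phi Y$ satisfies

$$\dot{\mathcal E}=-\mu xP-\mu\phi'Y^2+\mu^2\phi'PY+\mu x\phi+(Y-\mu\phi)\zeta .$$

We have $xP\ge cx^8-C$ and $\phi'P^2\le C(1+x^8)$. Young's inequality gives

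$$\mu^2\phi'PY\le\tfrac12\mu\phi'Y^2+\tfrac12\mu^3\phi'P^2,\qquad|Y|^{8/7}\le\phi'Y^2+(1+x^2)^4 .$$

Hence, for small $\mu$ and with new constants independent of $\mu$,

$$\dot{\mathcal E}\le-\mu\left[c\left(x^8+|Y|^{8/7}\right)-C\right]+(|Y|+1)|\zeta| .\tag{A1}$$

Now fix $\mu$ and $\tau$. Along a path, $\tau\zeta^2/2$ increases by at most $S$. By Eq. (A1), paths of bounded action issuing from a compact set therefore stay in a compact set.

For large $M$, the generator of the process applied to $\mathcal E+M\zeta^8$ is bounded above, and it is at most $-1$ outside a ball $\mathcal K$. Both bounds are uniform in $D\le1$. By Dynkin's formula, a process started in $\mathcal K$ and run for a fixed time has a uniformly bounded mean return time to $\mathcal K$.

The solution depends continuously on the initial point and the driving path. Schilder's theorem and the contraction principle [17] thus give the finite-time large deviation bounds with action (8), uniformly for initial points in compact sets.

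**Controllability.** Every smooth function $x(t)$ is an admissible path, since Eqs. (4) and (8) determine $\zeta$ and $w$ from it. Adding a quintic polynomial to a free solution adjusts $(x,\dot x,\ddot x)$ at both ends of a time interval. Any two points within distance $d$ of the same $\Gamma_l$ can therefore be joined in bounded time with action $O(d^2)$.

In particular, the least action is zero from $\Gamma_0$ to $\Gamma_1$, from $\Gamma_2$ to either stable cycle, and from any point of a basin to its attractor.

**Upper bound.** The limit set of a free trajectory is compact, invariant and contained in $\zeta=0$, so it contains some $\Gamma_l$. By compactness there is a time $t_0$ such that every point of $\mathcal K$ can be steered into $N$ before $t_0$ with action at most $V_k+\varepsilon$.

Each attempt of length $t_0$ from $\mathcal K$ therefore succeeds with probability at least $e^{-(V_k+2\varepsilon)/D}$. The mean time between attempts is bounded. Hence $\langle T_k\rangle\le Ce^{(V_k+2\varepsilon)/D}$.

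**Lower bound.** Take first $k=1$. Choose small closed neighbourhoods $B_l$ of the $\Gamma_l$, with $B_3\subset N$, such that any two points of the same $B_l$ are joined with action at most $\varepsilon$. Choose a ball $\Omega$ that cannot be left from the $B_l$ with action below $V_1+1$. Put $\mathcal T=\overline N\cup B_2\cup\Omega^c$.

Every path from $B_1$ to $\mathcal T$ costs at least $V_1-2\varepsilon$. The least actions from $B_1$ to $B_0$ and from $B_0$ to $\mathcal T$ sum to at least $V_1-3\varepsilon$. For some $t_1\ge1$, every point of $B_0$ can be steered into the interior of $B_1$ at time $t_1$, avoiding $\mathcal T$, with action at most $\varepsilon$.

Observe the process in steps. A step ends on entering $\mathcal T$, or else at the first visit to $B_0\cup B_1$ after a time $t_1$ has elapsed.

No free trajectory remains forever in $\overline\Omega$ outside the interiors of the $B_l$. By compactness and lower semicontinuity of the action, remaining there for a sufficiently long fixed time costs more than $V_1+1$. The finite-time bounds therefore control the step probabilities. Taking suprema over starting points in the upper bounds, and the infimum in the lower bound, we have for small $D$

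$$p_{1\mathcal T}\le e^{-(V_1-3\varepsilon)/D},\qquad p_{10}\,p_{0\mathcal T}\le e^{-(V_1-4\varepsilon)/D},\qquad p_{01}\ge e^{-2\varepsilon/D}.$$

An excursion from $B_1$ thus ends in $\mathcal T$, rather than in $B_1$, with probability at most

$$p_{1\mathcal T}+p_{10}\,p_{0\mathcal T}/p_{01}\le2e^{-(V_1-6\varepsilon)/D}.$$

Each completed excursion lasts at least one unit of time. Hence

$$\mathrm{Prob}(T_1\le n)\le2(n+1)\,e^{-(V_1-6\varepsilon)/D},$$

which gives $\liminf D\ln\langle T_1\rangle\ge V_1-6\varepsilon$.

For $k=3$, exchange the roles of $B_1$ and $B_3$ and include $B_0$ in $\mathcal T$. This is allowed because $\Gamma_0$ leads to $\Gamma_1$ at zero cost. Only the first of the three step estimates is then needed. Letting $\varepsilon\to0$ proves the Proposition. ∎
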